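\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}

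\begin{document}
\title[Normal forms for K3 surfaces of Picard rank 14]{A short proof of the normal forms for K3 surfaces of Picard rank 14}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Clingher and Malmendier showed that the K3 surfaces polarized by $H\oplus E_8(-1)\oplus A_1(-1)^{\oplus 4}$ are resolutions of explicit quartics, and that their coarse moduli space is an explicit open subset of a weighted projective space. We reprove this by showing that the open subset and the moduli space are normalizations of the same subvariety of the moduli space of elliptic K3 surfaces. The argument covers every polarized surface, although singular fibers are only inspected for a general one. It uses a single elliptic fibration and no machine computation. It also applies to the two other rank-fourteen lattices considered by those authors.
\end{abstract}
\maketitle

\section{Introduction and summary of results}

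Let $L$ be an even lattice of signature $(1,\rho-1)$. An \emph{$L$-polarized K3 surface} consists of a complex K3 surface $\cX$ and a primitive embedding $i\colon L\hookrightarrow\NS(\cX)$ whose image contains a big and nef class. As in \cite{CM,Vi}, isomorphisms of polarized surfaces may change $i$ by an isometry of $L$.

Each lattice $L$ in this article has a unique primitive embedding in the K3 lattice $\Lambda_{K3}$, up to isometries of $\Lambda_{K3}$. Write $T=L^\perp$, and let $\Gamma_L\subset O(\Lambda_{K3})$ be the stabilizer of $L$. By the Torelli theorem and the surjectivity of the period map \cite[Sec.~3]{Do}, the coarse moduli space of $L$-polarized K3 surfaces is\footnote{Polarizations that differ by reflections in $(-2)$-classes of $\cX$ have the same period, and are identified in this space. The identification is vacuous if $i(L)=\NS(\cX)$. See \cite{AE} for a careful discussion of the moduli functor.}
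\begin{equation}\label{eqn:ML}
 \sM_L=\Gamma_L\backslash\sD(T),\qquad
 \sD(T)=\big\{[\omega]\in\PP(T\otimes\CC)\ \big|\ \omega\cdot\omega=0,\ \omega\cdot\bar\omega>0\big\}.
\end{equation}
It is a normal complex space of dimension $20-\rho$. Clingher and Malmendier \cite{CM} gave explicit descriptions of the surfaces and of their moduli for the lattices
\begin{gather*}
 P_{14}=H\oplus E_8(-1)\oplus A_1(-1)^{\oplus4},\\
 P'_{14}=H\oplus D_8(-1)\oplus D_4(-1),\qquad P''_{14}=H\oplus E_8(-1)\oplus D_4(-1),
\end{gather*}
where $H$ is the hyperbolic plane and $A_n,D_n,E_n$ are the positive definite root lattices. Their principal case is $P_{14}$, and our purpose is to give a simpler proof of it. The other two cases will follow by the same method.

\subsection{The lattice \texorpdfstring{$P_{14}$}{P14}}
For $(\alpha,\beta,\gamma,\delta,\varepsilon,\zeta,\eta,\iota,\kappa,\lambda)\in\CC^{10}$ we consider the quartic
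\begin{equation}\label{eqn:quartic}
\begin{split}
0={}&\bY^2\bZ\bW-4\bX^3\bZ+3\alpha\bX\bZ\bW^2+\beta\bZ\bW^3\\
&-\tfrac12(2\gamma\bX-\delta\bW)(2\eta\bX-\iota\bW)\bZ^2
 -\tfrac12(2\varepsilon\bX-\zeta\bW)(2\kappa\bX-\lambda\bW)\bW^2
\end{split}
\end{equation}
in $\PP^3$. Its invariants are the coefficients of
\begin{equation}\label{eqn:AB}
 A(t)=t^3-3J_4t-2J_6,\qquad B(t)=J_4't^4-J_6't^3+J_8t^2-J_{10}t+J_{12},
\end{equation}
where $(J_4,J_6)=(\alpha,\beta)$ and $B(t)=(\gamma t-\delta)(\varepsilon t-\zeta)(\eta t-\iota)(\kappa t-\lambda)$. Let
\[
 \sN\subset\WP_{(4,4,6,6,8,10,12)}
\]
be the open set of points $[J_4:J_4':J_6:J_6':J_8:J_{10}:J_{12}]$ for which $B\neq0$ and there are no $r,s\in\CC$ with
\begin{equation}\label{eqn:bad}
 (J_4,J_6)=(r^2,r^3),\qquad (J_4',J_6',J_8,J_{10},J_{12})=(s,-4rs,6r^2s,-4r^3s,r^4s).
\end{equation}
We also set $P_{15}=H\oplus E_8(-1)\oplus D_4(-1)\oplus A_1(-1)$ and $P_{16}=H\oplus E_8(-1)\oplus D_6(-1)$. The main result reads as follows:

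\begin{theorem}[{\cite[Thms.~1.1 and~1.2]{CM}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item The space $\sN$ is the coarse moduli space of $P_{14}$-polarized K3 surfaces. Its subspaces $J_4'=0$ and $J_4'=J_6'=0$ are the coarse moduli spaces for $P_{15}$ and $P_{16}$.
\item If the invariants of the quartic~\eqref{eqn:quartic} define a point of $\sN$, then its minimal resolution is a K3 surface with a canonical $P_{14}$-polarization, classified by that point. Every $P_{14}$-polarized K3 surface arises in this way.
\end{enumerate}
\end{theorem}

The two parts will be proved as Theorems~\ref{thm:moduli} and~\ref{thm:quartic}.

\subsection{The lattice \texorpdfstring{$P'_{14}$}{P'14}}
Here the relevant polynomials are
\begin{equation}\label{eqn:ABprime}
 A(t)=\cJ_2t^2+\cJ_6t+\cJ_{10},\qquad B(t)=t^5+\cJ_8t^3+\cJ_{12}t^2+\cJ_{16}t+\cJ_{20}.
\end{equation}
We give each coefficient its subscript as weight. Let $\sN'\subset\WP_{(2,6,8,10,12,16,20)}$ be the complement of the locus where $A=s(t+r)^2$ and $B=(t+r)^4(t-4r)$ for some $r,s\in\CC$.\footnote{On this locus $\cJ_8=-10r^2$. The sign is misprinted in \cite[Thm.~1.5]{CM}.}

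\begin{theorem}[{\cite[Thms.~1.4 and~1.5]{CM}}]\label{thm:prime}
The space $\sN'$ is the coarse moduli space of $P'_{14}$-polarized K3 surfaces. The surface at a point of $\sN'$ is the minimal resolution of the quartic
\begin{equation}\label{eqn:quarticprime}
\begin{split}
0={}&\bY^2\bZ\bW-4\bX^3\bZ-2(\bW^2+f_2\bW\bZ+h_2\bZ^2)\bX^2\\
&-(f_1\bW\bZ-h_2\bW^2+h_1\bZ^2)\bX\bZ-\tfrac12(f_0\bW\bZ+g_0\bW^2+h_0\bZ^2)\bZ^2,
\end{split}
\end{equation}
where $A=f_2t^2+f_1t+f_0$ and $B=(t^2-h_2t+g_0)(t^3+h_2t^2+h_1t+h_0)$.
\end{theorem}

\subsection{The lattice \texorpdfstring{$P''_{14}$}{P''14}}
In the last case we use
\begin{equation}\label{eqn:FG}
 F(t)=F_4t^2+F_{10}t+F_{16},\qquad G(t)=t^4+G_6t^3+G_{12}t^2+G_{18}t+G_{24}.
\end{equation}
Let $\sN''\subset\WP_{(4,6,10,12,16,18,24)}$ be defined by $(F_{10},G_{12},F_{16},G_{18},G_{24})\neq0$.

\begin{theorem}[{cf.~\cite{Vi} and \cite[Thms.~1.6 and~1.7]{CM}}]\label{thm:dprime}
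The space $\sN''$ is the coarse moduli space of $P''_{14}$-polarized K3 surfaces. These surfaces are exactly the minimal resolutions of Vinberg's quartics
\begin{equation}\label{eqn:quarticVinberg}
\begin{split}
 0={}&\bx_0^2\bx_2\bx_3-4\bx_1^3\bx_3-\bx_2^4-\bx_1\bx_3^2(g_1\bx_1+g_3\bx_3)\\
 &-\bx_2\bx_3(f_{12}\bx_1\bx_2+f_{22}\bx_2^2+f_{13}\bx_1\bx_3+f_{23}\bx_2\bx_3+f_{33}\bx_3^2)
\end{split}
\end{equation}
with $(g_1,f_{13},f_{23},g_3,f_{33})\neq0$.
\end{theorem}

The space in \cite[Thm.~1.7]{CM} is the parameter space of these quartics. It covers $\sN''$ with degree three; see Remark~\ref{rem:three}.

\subsection{Earlier work and general overview}
The quartic~\eqref{eqn:quartic} generalizes Inose's model in rank eighteen \cite{In}. The proof of Theorem~\ref{thm:main} in \cite{CM} starts from the classification \cite{GS} of the Jacobian elliptic fibrations on a surface with $\NS(\cX)=P_{14}$. The fibration with a 2-torsion section, called the \emph{alternate fibration}, is shown to be unique by evaluating the multiplicity formula of Festi and Veniani \cite{FV} in Sage. The polarization of the quartic is read off from a further fibration, cut out by a pencil of quadrics. The later accounts \cite{CM2,CMW} also rely on lists of fibrations and their multiplicities. These lists concern general surfaces, whereas the theorem includes all those on which singular fibers collide.

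We avoid both the classification and any analysis of collisions. The spaces $\sN$ and $\sM_{P_{14}}$ map to the moduli space $\sE$ of all Jacobian elliptic K3 surfaces. Each map is finite, by a short compactness argument, and generically injective. The singular fibers of a general member show that the first image lies in the second, and both images have dimension six. Hence $\sN$ and $\sM_{P_{14}}$ are normalizations of one variety. The machine computation is replaced by the observation that the isometries of the discriminant form of $P_{14}$ are just the permutations of the four fibers of type $I_2$.

Several ingredients are borrowed. The normal forms~\eqref{eqn:AB} and~\eqref{eqn:ABprime}, and the substitutions relating them to the quartics, are those of \cite{CM}. The surjectivity in Lemma~\ref{lem:lattice} is the known criterion for multiplicity one \cite{BKW,FV}. Matching permutations of geometric data with isometries of a discriminant form is the way Ma \cite{Ma} computes degrees of period maps. Hulek and L\"onne \cite{HL} studied the strata of $\sE$ defined by root lattices, and their relation to lattice polarizations. Finally, the weights above agree with those of the corresponding free algebras of modular forms \cite{WW,WW2}, which we do not use.

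Section~\ref{sec:lattice} contains the lattice computation, the comparison argument, and the moduli spaces. Section~\ref{sec:models} passes to the quartics. Section~\ref{sec:sextic} is a supplement on the double sextics of \cite[Thm.~1.3]{CM}. For Theorem~\ref{thm:main} one only needs Sections~\ref{ssec:fibrations}, \ref{ssec:comparison}, \ref{sssec:P} and~\ref{ssec:modelP}. We do not revisit the other fibrations or the graphs of rational curves found in \cite{CM}.

\section{Lattice theory and moduli spaces}\label{sec:lattice}

For an even lattice $S$, let $q_S\colon S^\vee/S\to\mathbb{Q}/2\ZZ$ be the discriminant form, and $\ell$ the minimal number of generators of $S^\vee/S$. If $S^\vee/S\cong(\ZZ/2\ZZ)^\ell$, then $S$ is \emph{2-elementary}. Its \emph{parity} is $0$ if $q_S$ takes integer values, and $1$ otherwise. We use three results of Nikulin \cite[Secs.~1.5--1.6, Thm.~1.14.4, Thm.~3.6.2]{Ni}.
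\begin{itemize}
\item[(N1)] If $S$ is a nondegenerate primitive sublattice of an even unimodular lattice, there is a natural identification $q_{S^\perp}\cong-q_S$. Isometries of $S$ and $S^\perp$ that agree under it extend jointly to the unimodular lattice.
\item[(N2)] An even lattice of signature $(1,\rho-1)$ with $\rho\le19$ and $\ell\le20-\rho$ has a primitive embedding in $\Lambda_{K3}$, unique up to $O(\Lambda_{K3})$.
\item[(N3)] An indefinite even 2-elementary lattice is determined by its signature, $\ell$, and its parity.
\end{itemize}

\subsection{Jacobian elliptic fibrations}\label{ssec:fibrations}
Let $\mathscr{U}$ be the set of pairs $(f,g)$ of binary forms in $(u,v)$, of degrees $8$ and $12$, such that $\Delta=4f^3+27g^2$ is not identically zero and no $p\in\PP^1$ has $\ord_pf\ge4$ and $\ord_pg\ge6$. The Weierstrass equations
\[
 y^2=x^3+fx+g,\qquad (f,g)\in\mathscr{U},
\]
describe all Jacobian elliptic K3 surfaces, that is, elliptic K3 surfaces with a chosen section. We identify forms with polynomials in $t=u/v$.

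The fiber and the section span a copy of $H$. Its orthogonal complement in $H^2(\cX,\ZZ)$ is isometric to $\Lambda=H^{\oplus2}\oplus E_8(-1)^{\oplus2}$. The Torelli theorem for these surfaces states that the period map is an isomorphism of complex spaces
\begin{equation}\label{eqn:E}
 \sE:=\mathscr{U}/\GL_2(\CC)\ \xrightarrow{\ \sim\ }\ O(\Lambda)\backslash\sD(\Lambda).
\end{equation}
Here $\GL_2(\CC)$ acts by substitution, and the left side is Miranda's geometric quotient \cite{Mi}. See \cite{CD}, \cite[Thm.~7.9]{OO} and \cite[Sec.~2]{NU}.

The \emph{frame} $W$ of a fibration is the orthogonal complement of $H$ in $\NS(\cX)$, with the sign of the form reversed. Its roots, the vectors of norm $2$, span the sum $R$ of the root lattices of the reducible fibers, and $W/R$ is the Mordell--Weil group \cite{SS}. So if there is a nonzero torsion section, the primitive closure of $R$ in $W$ is a proper even overlattice of $R$ with no new roots. In our cases this property determines it:

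\begin{lemma}\label{lem:lattice}\leavevmode
\begin{enumerate}
\item For $k\in\{2,3,4\}$, the lattice $R=D_{16-2k}\oplus A_1^{\oplus k}$ has, up to isometry, exactly one proper even overlattice $K$ with no new roots, and $H\oplus K(-1)\cong P_{18-k}$.
\item The same holds for $R=E_7\oplus A_1^{\oplus5}$, with $H\oplus K(-1)\cong P'_{14}$.
\end{enumerate}
For these lattices $K$, and for $K=E_8\oplus D_4$, the map $O(K)\to O(q_K)$ is surjective.
\end{lemma}

\begin{proof}
Let the roots $r_i$ generate the summands $A_1$. For a set $I$ of indices put $r_I=\frac12\sum_{i\in I}r_i$, a vector of norm $|I|/2$. Every nonzero class in $K/R\subset R^\vee/R$ must have minimal norm at least $4$.

(1) The group $D_{16-2k}^\vee/D_{16-2k}$ is $(\ZZ/2\ZZ)^2$. Its nonzero classes have minimal vectors $\mathbf{v},\mathbf{s},\mathbf{s}'$ of norms $1$, $4-k/2$, $4-k/2$, and $\mathbf{v}\cdot\mathbf{s}\equiv\frac12 \bmod \ZZ$. Thus the only classes of $R^\vee/R$ with minimal norm at least $4$ are those of $\mathbf{s}+r_{\{1,\dots,k\}}$ and $\mathbf{s}'+r_{\{1,\dots,k\}}$, both of norm $4$. They differ by the class of $\mathbf{v}$, and an isometry of $R$ exchanges them. So $K/R$ has order two, and we may take it to be generated by the first.

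The group $K^\vee/K$ has order $2^k$. The vectors $e_i=\mathbf{v}+\frac12r_i$ lie in $K^\vee$, with $e_i^2=\frac32$ and $e_i\cdot e_j=1$ for $i\ne j$. Their classes therefore form an orthogonal basis of $K^\vee/K\cong(\ZZ/2\ZZ)^k$. Hence $H\oplus K(-1)$ has $\ell=k$ and parity $1$, and is $P_{18-k}$ by (N3). On a sum of $j\le4$ distinct basis elements $q_K$ has the value $3j/2$, which is $\frac32$ modulo $2\ZZ$ only for $j=1$. Every isometry of $q_K$ thus permutes the $e_i$, and is induced by the same permutation of the $r_i$.

(2) The nonzero class of $E_7^\vee/E_7$ has a minimal vector $\mathbf{w}$ of norm $\frac32$. So $K/R$ is generated by $\mathbf{w}+r_{\{1,\dots,5\}}$, of norm $4$. The group $K^\vee/K$ consists of the sixteen classes $r_I$ with $|I|$ even. Hence $\ell=4$, the parity is $0$, and (N3) gives $P'_{14}$. The nonzero isotropic classes are the five with $|I|=4$, and they generate the group. Again every isometry of $q_K$ is induced by a permutation of the $r_i$.

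For $K=E_8\oplus D_4$, the symmetries of the Dynkin diagram of $D_4$ induce all permutations of the three nonzero classes.
\end{proof}

\subsection{A comparison principle}\label{ssec:comparison}
Let $K$ be a lattice from Lemma~\ref{lem:lattice}, and embed $L=H\oplus K(-1)$ primitively in $\Lambda_{K3}=H\oplus\Lambda$, with $K(-1)\subset\Lambda$. By (N1) and (N3), the complement $T$ is
\[
 H^{\oplus2}\oplus A_1(-1)^{\oplus k},\qquad H\oplus H(2)\oplus D_4(-1),\qquad H^{\oplus2}\oplus D_4(-1)
\]
for $L=P_{18-k}$, $P'_{14}$, $P''_{14}$, respectively. By (N1) and Lemma~\ref{lem:lattice}, every isometry of $T$ extends to $\Lambda$. Therefore $\sM_L=O(T)\backslash\sD(T)$, and the inclusion $\sD(T)\subset\sD(\Lambda)$ induces, through~\eqref{eqn:E}, a holomorphic map
\[
 \psi\colon\sM_L\longrightarrow\sE.
\]
This map preserves the underlying K3 surface, since K3 surfaces with Hodge isometric second cohomology are isomorphic. The space $\sM_L$ is irreducible, since changing the sign on a summand $H$ of $T$ exchanges the two components of $\sD(T)$.

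A holomorphic map is \emph{finite} if it is proper and has finite fibers. We call it \emph{generically injective} if the points that are alone in their fiber are dense in the source.

\begin{lemma}\label{lem:psi}
The map $\psi$ is finite and generically injective.
\end{lemma}

\begin{proof}
Write $S=K(-1)$, and let $C\subset\sD(\Lambda)$ be compact. For $[\omega]\in C$, the space of real vectors orthogonal to $\omega$ is negative definite and varies continuously. So only finitely many vectors of $\Lambda$ of a given norm are orthogonal to some point of $C$. We apply this to the images of a basis of $S$. It follows that only finitely many $O(\Lambda)$-translates $\gamma_1S,\dots,\gamma_nS$ are orthogonal to some point of $C$.

Suppose that $[\omega]\in\sD(T)$ and $[\gamma\omega]\in C$ for some $\gamma\in O(\Lambda)$. Then $\gamma S=\gamma_jS$ for some $j$, so $\gamma_j^{-1}\gamma$ preserves $T$. Thus $[\omega]$ is $O(T)$-equivalent to a point of the compact set
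\[
 \bigcup_{j=1}^n\big(\gamma_j^{-1}C\cap\sD(T)\big).
\]
Every compact subset of $\sE$ lies in the image of some $C$, so $\psi$ is proper. Taking $C=\{[\omega]\}$ shows that the fiber through $[\omega]$ has at most $n$ points. Outside countably many hyperplane sections of $\sD(T)$ we have $\omega^\perp\cap\Lambda=S$, and then $n=1$.
\end{proof}

This gives a way to recognize $\sM_L$. From now on, \emph{general} means outside a proper closed analytic subset.

\begin{proposition}\label{prop:compare}
Let $N$ be an irreducible normal complex space of dimension $20-\rho$, and let $\varphi\colon N\to\sE$ be finite and generically injective. Suppose that, for general $m\in N$, the frame of $\varphi(m)$ contains $K$ as a primitive sublattice. Then there is an isomorphism $\Pi\colon N\to\sM_L$ with $\psi\circ\Pi=\varphi$. For general $m$, the point $\Pi(m)$ is given by the polarization spanned by the fiber, the section and this sublattice.
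\end{proposition}

\begin{proof}
Finite maps have closed analytic images and preserve dimension. So $Z=\psi(\sM_L)$ and $\varphi(N)$ are irreducible closed analytic subsets of $\sE$ of dimension $20-\rho$. For general $m$, the hypothesis provides an $L$-polarization on the surface $\varphi(m)$; the section plus twice the fiber is big and nef. By (N2), this polarization defines a point of $\sM_L$ over $\varphi(m)$. Hence $\varphi(N)\subset Z$ by continuity, and $\varphi(N)=Z$ by dimension.

Over the complement of a proper closed analytic subset of $Z$, both maps are unramified coverings. They have degree one, by generic injectivity. As their sources are normal, both are normalizations of $Z$, and the uniqueness of the normalization \cite[Ch.~8]{GR} gives $\Pi$. The last assertion holds because a general point of $Z$ has only one preimage in $\sM_L$.
\end{proof}

In particular, for \emph{every} $m\in N$ the surface $\varphi(m)$ carries a distinguished isomorphism class $\Pi(m)$ of $L$-polarizations. We call it the \emph{canonical polarization}.

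\subsection{Coarse moduli spaces}
A fibration with a 2-torsion section has an equation
\begin{equation}\label{eqn:alt}
 y^2=x^3+A\,x^2+B\,x,
\end{equation}
with forms $A$ and $B$ of degrees $4$ and $8$. In terms of polynomials in $t$, this means that $\ord_\infty A=4-\deg A$ and $\ord_\infty B=8-\deg B$. Completing the cube gives
\begin{equation}\label{eqn:fg}
 f=B-\tfrac13A^2,\qquad (A/3)^3+f\cdot(A/3)+g=0,\qquad \Delta=B^2(4B-A^2).
\end{equation}
The first two relations show that, at any point $p\in\PP^1$,
\begin{equation}\label{eqn:minimal}
 \ord_pf\ge4\ \text{ and }\ \ord_pg\ge6\quad\Longleftrightarrow\quad\ord_pA\ge2\ \text{ and }\ \ord_pB\ge4.
\end{equation}

\subsubsection{The case of $P_{14}$}\label{sssec:P}
For $k\in\{2,3,4\}$, let $\sN_k\subset\sN$ be the locus $\deg B\le k$, so that $\sN_4=\sN$. It is an open subset of a weighted projective space of dimension $k+2$, hence irreducible and normal.

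\begin{theorem}\label{thm:moduli}
There is an isomorphism $\sN_k\cong\sM_{P_{18-k}}$ which sends a pair $(A,B)$ as in~\eqref{eqn:AB} to the K3 surface~\eqref{eqn:alt} with its canonical polarization.
\end{theorem}

\begin{proof}
We verify the hypotheses of Proposition~\ref{prop:compare}.

\emph{The map $\varphi$.} Consider any polynomials with $\deg A\le3$ and $\deg B\le k$. By~\eqref{eqn:fg} and~\eqref{eqn:minimal}, we have $(f,g)\in\mathscr{U}$ if and only if $\deg A=3$, $B\ne0$, and there is no $r\in\CC$ with $(t+r)^2\mid A$ and $(t+r)^4\mid B$. If $\deg A=3$, a substitution $(u,v)\mapsto(cu+dv,ev)$ brings the pair to the form~\eqref{eqn:AB}. In that form the last condition excludes exactly $A=(t+r)^2(t-2r)$, $B=s(t+r)^4$, which is~\eqref{eqn:bad}.

The substitutions fixing $\infty$ that preserve the form~\eqref{eqn:AB} have $d=0$ and $c^3e=1$. Writing $(c,e)=(z^{-1},z^3)$, we see that they multiply an invariant of weight $w$ by $z^{2w}$. We obtain a holomorphic map $\varphi\colon\sN_k\to\sE$. Moreover, a point of $\sN_k$ over the class of $(f,g)$ is determined by a root $A/3$ of $x^3+fx+g$ and a point $p$ with $\ord_pA\ge1$ and $\ord_pB\ge8-k$. There are finitely many such choices, so $\varphi$ has finite fibers.

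\emph{The general member.} In general $\deg B=k$ and $B(A^2-4B)$ has simple roots. (For an example, choose $A$ and $B$ so that $AB$ has simple roots, and multiply $B$ by a small constant.) The roots of $B$ then give $k$ fibers of type $I_2$, and those of $A^2-4B$ give six of type $I_1$. At $\infty$ the orders of $(f,g,\Delta)$ are $(2,3,18-2k)$, so the fiber has type $I^*_{12-2k}$. Thus $R=D_{16-2k}\oplus A_1^{\oplus k}$. As $(x,y)=(0,0)$ is a 2-torsion section, the primitive closure of $R$ in the frame is the lattice $K$ of Lemma~\ref{lem:lattice}(1). The root $A/3$ is unique because $A^2-4B$ is not a square, and $p=\infty$ is the only multiple zero of the form $B$. Hence $\varphi$ is generically injective.

\emph{Properness.} Let $m_n\in\sN_k$ be a sequence such that $\varphi(m_n)$ converges. We must find a convergent subsequence. The map $\mathscr{U}\to\sE$ is open, so the $\varphi(m_n)$ have representatives $(f_n,g_n)$ converging in $\mathscr{U}$. Let $(A_n,B_n,p_n)$ be the corresponding data that represent $m_n$. Acting by the compact group $\mathrm{SU}(2)$ and passing to a subsequence, we may assume that $p_n=\infty$ for all $n$.

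The roots of a monic cubic are bounded in terms of its coefficients. By~\eqref{eqn:fg}, the forms $A_n$ are therefore uniformly bounded on the unit sphere of $\CC^2$, and so are the $B_n$. Along a subsequence, $(A_n,B_n)$ converges to a pair $(A,B)$ with $\deg A\le3$ and $\deg B\le k$. This pair defines an element of $\mathscr{U}$, which forces $\deg A=3$. The substitutions bringing $(A_n,B_n)$ to the form~\eqref{eqn:AB} can thus be chosen to converge in $\GL_2(\CC)$. So the subsequence converges in $\sN_k$.
\end{proof}

\subsubsection{The case of $P'_{14}$}
Only the orders of vanishing at $\infty$ change.

\begin{theorem}\label{thm:moduliprime}
There is an isomorphism $\sN'\cong\sM_{P'_{14}}$ which sends a pair $(A,B)$ as in~\eqref{eqn:ABprime} to the K3 surface~\eqref{eqn:alt} with its canonical polarization.
\end{theorem}

\begin{proof}
We now require $\ord_pA\ge2$ and $\ord_pB\ge3$, that is, $\deg A\le2$ and $\deg B\le5$ for $p=\infty$. By~\eqref{eqn:fg} and~\eqref{eqn:minimal}, $(f,g)\in\mathscr{U}$ if and only if $\deg B=5$ and there is no $r$ with $(t+r)^2\mid A$ and $(t+r)^4\mid B$. Normalizing $B$ gives~\eqref{eqn:ABprime}. The remaining substitutions $(u,v)\mapsto(z^{-3}u,z^5v)$ multiply $\cJ_w$ by $z^{2w}$. This defines $\varphi\colon\sN'\to\sE$. It is finite by the argument of Theorem~\ref{thm:moduli}, with the condition $\deg B=5$ in place of $\deg A=3$.

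In general $B(A^2-4B)$ has simple roots; for an example, take $B$ with simple roots and $A$ a small nonzero constant. Then $A/3$ and $p$ are unique as before. Since $\ord_\infty f=3$ and $\ord_\infty\Delta=9$, the singular fibers are $III^*+5I_2+5I_1$. So $R=E_7\oplus A_1^{\oplus5}$, and Lemma~\ref{lem:lattice}(2) and Proposition~\ref{prop:compare} apply.
\end{proof}

\subsubsection{The case of $P''_{14}$}
Here a second marked point replaces the torsion section.

\begin{theorem}\label{thm:modulidprime}
There is an isomorphism $\sN''\cong\sM_{P''_{14}}$ which sends a pair $(F,G)$ as in~\eqref{eqn:FG} to the K3 surface $y^2=x^3+t^2Fx+t^3G$ with its canonical polarization.
\end{theorem}

\begin{proof}
Consider $(f,g)\in\mathscr{U}$ with distinct points $p,p'$ at which the orders of $(f,g)$ are at least $(4,5)$ and $(2,3)$, respectively. Necessarily $\ord_pg=5$. Moving $(p,p')$ to $(\infty,0)$ and rescaling, we get $(f,g)=(t^2F,t^3G)$ with $F,G$ as in~\eqref{eqn:FG}. Conversely, such a pair lies in $\mathscr{U}$ unless $t^2\mid F$ and $t^3\mid G$. The remaining substitutions $(u,v)\mapsto(z^{-5}u,z^7v)$ multiply a coefficient of weight $w$ by $z^{2w}$. This defines $\varphi\colon\sN''\to\sE$. Its fibers are finite, since $p$ and $p'$ are zeros of $g\neq0$.

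If $(f_n,g_n)$ converges in $\mathscr{U}$, we may assume that the marked points converge as well. Their limits are distinct, as otherwise the limit pair would vanish to orders at least $(6,8)$ at one point. So the normalizing substitutions can be chosen to converge, and $\varphi$ is proper.

In general $G$ has simple nonzero roots and $4F(0)^3+27G(0)^2\ne0$. Then $p$ and $p'$ are determined by $g$, and the fibers over them have types $II^*$ and $I_0^*$. The resulting sublattice $E_8\oplus D_4$ of the frame is primitive, because it has no proper even overlattice. Proposition~\ref{prop:compare} applies.
\end{proof}

\section{Projective models}\label{sec:models}

\subsection{The quartic for \texorpdfstring{$P_{14}$}{P14}}\label{ssec:modelP}
A standard consequence of adjunction spares us an examination of singular points:

\begin{lemma}\label{lem:adjoint}
Let $\mathcal{Q}$ be a reduced irreducible quartic surface, or a double plane branched along a reduced sextic. If $\mathcal{Q}$ is birational to a K3 surface $\cX$, then $\mathcal{Q}$ has only rational double points, and $\cX$ is its minimal resolution.
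\end{lemma}

\begin{proof}
Let $\nu\colon\widetilde{\mathcal{Q}}\to\mathcal{Q}$ be a resolution. The subsheaf $\nu_*\omega_{\widetilde{\mathcal{Q}}}\subset\omega_{\mathcal{Q}}\cong\mathcal{O}_{\mathcal{Q}}$ has a nonzero global section, because $p_g(\cX)=1$. It is therefore all of $\omega_{\mathcal{Q}}$. For a reduced hypersurface in a smooth variety, this equality holds exactly when the hypersurface is normal with rational singularities \cite[Prop.~9.3.48]{La}. Rational Gorenstein surface singularities are rational double points. So the minimal resolution has trivial canonical bundle, and it is $\cX$ by the uniqueness of minimal models.
\end{proof}

\begin{theorem}\label{thm:quartic}
If the invariants of the quartic~\eqref{eqn:quartic} define a point of $\sN$, then its minimal resolution is the K3 surface at that point of $\sN\cong\sM_{P_{14}}$. Every point of $\sN$ occurs.
\end{theorem}

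\begin{proof}
Put $B_1=(\gamma t-\delta)(\eta t-\iota)$ and $B_2=(\varepsilon t-\zeta)(\kappa t-\lambda)$, so that $B=B_1B_2\neq0$. The quartic does not contain the plane $\bW=0$. In the chart $[\bX:\bY:\bZ:\bW]=[t/2:Y:w:1]$ its equation is
\begin{equation}\label{eqn:affine}
 2wY^2=B_1w^2+Aw+B_2.
\end{equation}
This equation is irreducible, since $w$ divides the left side exactly once and does not divide the right side. The birational substitution
\[
 x=B_1w,\qquad y=\sqrt2\,B_1wY
\]
turns it into~\eqref{eqn:alt}. Theorem~\ref{thm:moduli} and Lemma~\ref{lem:adjoint} give the first assertion. The second holds because every polynomial $B$ of degree at most four is a product of four factors of degree at most one.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The quartics for \texorpdfstring{$P'_{14}$ and $P''_{14}$}{P'14 and P''14}}
These are handled in the same way, including the check of irreducibility.

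\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Every $B$ in~\eqref{eqn:ABprime} is a product of some $B_1=t^2-h_2t+g_0$ and $B_2=t^3+h_2t^2+h_1t+h_0$. In the chart $[t/2:Y:1:w]$, Equation~\eqref{eqn:quarticprime} is~\eqref{eqn:affine}. We conclude by Theorem~\ref{thm:moduliprime} and Lemma~\ref{lem:adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dprime}]
In the chart $[Y:w:t:1]$, Equation~\eqref{eqn:quarticVinberg} is
\[
 tY^2=4w^3+g_1w^2+(f_{12}t^2+f_{13}t+g_3)\,w+t\,(t^3+f_{22}t^2+f_{23}t+f_{33}).
\]
There is a unique $c\in\CC$ such that $\xi=\sqrt[3]{4}\,w+c$ turns the right side into $\xi^3+F\xi+G$, with $F,G$ as in~\eqref{eqn:FG}. In this way the quartics correspond bijectively to the triples $(F,G,c)$ with
\begin{equation}\label{eqn:root}
 c^3+F(0)\,c+G(0)=0.
\end{equation}
The pairs $(F,G)$ excluded from $\sN''$ force $c=0$, and they correspond to the quartics with $(g_1,f_{13},f_{23},g_3,f_{33})=0$. Finally, $x=t\xi$ and $y=t^2Y$ satisfy $y^2=x^3+t^2Fx+t^3G$. We conclude by Theorem~\ref{thm:modulidprime} and Lemma~\ref{lem:adjoint}.
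\end{proof}

\begin{remark}\label{rem:three}
The coefficients of~\eqref{eqn:quarticVinberg} record a root of~\eqref{eqn:root}, or equivalently a non-identity simple component of the general $I_0^*$ fiber. Their parameter space, open in $\WP_{(4,6,8,10,12,16,18)}$, therefore has degree three over $\sM_{P''_{14}}$. The statement of \cite[Thm.~1.7]{CM} should be read with this additional marking. The degree agrees with the multiplicity three of the frame $D_{12}$ found in \cite{CMW2}.
\end{remark}

\section{The dual double sextic surfaces}\label{sec:sextic}

Translation by the 2-torsion section of~\eqref{eqn:alt} is a symplectic involution. The minimal resolution of the quotient is a K3 surface, the \emph{van Geemen--Sarti--Nikulin dual}. By \cite{vGS} it has the equation
\begin{equation}\label{eqn:dual}
 \cY\colon\quad y^2=x\,(x^2-2Ax+A^2-4B).
\end{equation}
Its description as a double plane can also be obtained by a substitution:

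\begin{theorem}[{\cite[Thm.~1.3]{CM}}]
The dual of every $P_{14}$-polarized K3 surface is the minimal resolution of a double plane branched along three distinct concurrent lines and a cubic.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:moduli}, we may take $A,B$ as in~\eqref{eqn:AB}. Write $A^2-4B=Q_1Q_2$ with monic cubics $Q_1,Q_2$. Their coefficients of $t^2$ are $c$ and $-c$ for some $c\in\CC$. With $x=Q_1w$ and $y=Q_1y_1$, Equation~\eqref{eqn:dual} becomes
\[
 y_1^2=w\,(Q_1w^2-2Aw+Q_2)=w\,\big((w-1)^2t^3+c(w^2-1)t^2+q_1(w)\,t+q_0(w)\big),
\]
where $\deg q_i\le2$. With $z=(w-1)t$ and $y_2=(w-1)y_1$ we obtain
\[
 y_2^2=w\,(w-1)\,\big(z^3+c(w+1)z^2+q_1(w)\,z+(w-1)\,q_0(w)\big).
\]
The branch sextic consists of the lines $w=0$ and $w=1$, the line at infinity, and a cubic that misses their common point. It is reduced. Otherwise $\cY$ would be birational to a double plane with branch curve of degree at most four, which has $p_g=0$. Lemma~\ref{lem:adjoint} finishes the proof.
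\end{proof}

\end{document}
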